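\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mc}{\mathcal}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\dic}{\vec\chi}
\newcommand{\B}{\mathbf B}

\title{Heroes in orientations of graphs of finite asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mc G$ be a hereditary class of graphs of finite asymptotic dimension, such as a hereditary class of chordal graphs, of string graphs, or of graphs with no long hole. We prove that all heroes in tournaments are heroes in orientations of $\mc G$ if and only if $\mc G$ omits a complete multipartite graph, a trivially perfect graph and a Burling graph. These are also exactly the classes of finite asymptotic dimension whose graphs can be coloured with boundedly many colours so that monochromatic components have bounded independence number.
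\end{abstract}

\section{Introduction}

Digraphs in this paper are orientations of simple graphs. The \emph{dichromatic number} $\dic(D)$ of a digraph $D$ is the least number of acyclic sets that partition its vertices. A graph or digraph \emph{contains} $H$ if it has an induced copy of $H$, and is \emph{$H$-free} otherwise. A digraph $H$ is a \emph{hero} in a class of digraphs if the $H$-free members of the class have bounded dichromatic number.

Write $TT_k$ for the transitive tournament on $k$ vertices and $\vec C_3$ for the directed triangle. The tournament $H_1\Ra H_2$ consists of disjoint copies of $H_1$ and $H_2$, with all arcs from the first to the second. The tournament $\Delta(H_1,H_2,H_3)$ has three parts, joined cyclically in the same way; an integer $k$ in this notation stands for $TT_k$.

\begin{theorem}[Berger et al.~\cite{hero}]\label{thm:heroes}
The heroes in tournaments form the smallest class that includes the one-vertex tournament and includes $H\Ra H'$, $\Delta(1,k,H)$ and $\Delta(1,H,k)$ whenever it includes $H$ and $H'$, for every $k\geq1$.
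\end{theorem}

How far does this theorem extend beyond orientations of complete graphs? The question has been studied one class at a time. All of these tournaments remain heroes in orientations of graphs of bounded independence number~\cite{HLNT} and of unit interval graphs~\cite{AAS}. Some are lost for complete multipartite graphs~\cite{AAC}, and Aboulker, Aubian and Steiner~\cite{AAS} showed that almost all are lost for chordal graphs. They asked what happens in subclasses and superclasses of chordal graphs. Their underlying question was when the dichromatic number is governed by the subtournaments.

We determine when Theorem~\ref{thm:heroes} extends, for all hereditary classes of finite asymptotic dimension. This notion is recalled in Section~\ref{sec:words}. It covers all the classes just mentioned, and also:
\begin{itemize}
\item graphs with no induced cycle longer than a given length, which are quasi-isometric to trees~\cite{CD};
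\item string graphs~\cite{Dav}, and region intersection graphs over any proper minor-closed class~\cite{Abr};
\item intersection graphs of balls or spheres in a fixed dimension~\cite{DN,DGHM};
\item graphs of bounded rank-width, tree-independence number or sim-width~\cite{Hic};
\item graphs excluding a fixed string graph as an induced minor~\cite{HIMW}.
\end{itemize}
The recent preprint~\cite{coarse} treats every excluded fat minor, which would add all classes with an excluded induced minor to this list. Nothing below depends on it.

A graph is \emph{trivially perfect} if it can be built from single vertices by taking disjoint unions and adding universal vertices. \emph{Burling graphs} are the induced subgraphs of Burling's triangle-free graphs of large chromatic number~\cite{Bur}. A class \emph{omits} a graph if the graph does not belong to it.

\begin{theorem}\label{thm:main}
For a hereditary class of graphs $\mc G$ of finite asymptotic dimension, the following are equivalent.
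\begin{enumerate}[(i)]
\item Every hero in tournaments is a hero in orientations of graphs in $\mc G$.
\item The eight-vertex tournament $\vec C_3\Ra\Delta(1,2,2)$ is a hero in orientations of graphs in $\mc G$.
\item $\mc G$ omits a complete multipartite graph, a trivially perfect graph and a Burling graph.
\item There are $c$ and $t$ such that every graph in $\mc G$ has a colouring with $c$ colours in which each monochromatic component has independence number at most $t$.
\end{enumerate}
\end{theorem}

Each of the three families in (iii) has finite asymptotic dimension and omits members of the other two, so none can be left out. The hypothesis on $\mc G$ is also needed. Line graphs of bipartite graphs are perfect and claw-free, so they satisfy (iii), yet $\vec C_3$ is not a hero in their orientations~\cite{AK}.

The main work is the implication from (iii) to (iv), a statement about undirected graphs. For a graph $W$, let $2W$ be the disjoint union of two copies of $W$, and let $W^+$ be $W$ with a universal vertex added. Put $Q_0=K_1$ and $Q_{h+1}=(2Q_h)^+$; the trivially perfect graphs are the induced subgraphs of the $Q_h$. Let $J_t$ be the complete multipartite graph with $t$ parts of size $t+1$, and let $B_k$ be the $k$th graph of Burling's sequence. Finally, let $\psi_t(G)$ be the least number of colours in a colouring of $G$ whose monochromatic components have independence number at most $t$.

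\begin{theorem}\label{thm:structure}
If a hereditary class of finite asymptotic dimension omits $J_t$, $Q_h$ and $B_k$, then $\psi_t$ is bounded on it.
\end{theorem}

For perfect graphs we obtain an exact answer to the underlying question of~\cite{AAS}.

\begin{corollary}\label{cor:perfect}
Let $\mc G$ be a hereditary class of perfect graphs of finite asymptotic dimension. The dichromatic number of orientations of graphs in $\mc G$ is bounded by a function of the largest dichromatic number of a subtournament if and only if $\mc G$ omits a complete multipartite graph and a trivially perfect graph. The function can then be taken linear.
\end{corollary}

Chordal graphs omit the complete bipartite graph $C_4$. So in a hereditary class of chordal graphs, subtournaments govern the dichromatic number exactly when some trivially perfect graph is omitted.

A class of digraphs has the \emph{local to global property} if the dichromatic number of each member is bounded by a function of the largest dichromatic number of an out-neighbourhood. Further classes with this property were also asked for in~\cite{AAS}.

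\begin{corollary}\label{cor:local}
If $\mc G$ satisfies the hypothesis and the equivalent conditions of Theorem~\ref{thm:main}, then its orientations have the local to global property.
\end{corollary}

The proofs are arranged as follows.
\begin{itemize}
\item Theorem~\ref{thm:structure} is proved in Sections~\ref{sec:large}--\ref{sec:burling}.
\item Section~\ref{sec:constructions} shows that each family in (iii) destroys a hero.
\item Section~\ref{sec:end} deduces Theorem~\ref{thm:main} and the corollaries.
\end{itemize}

\medskip
\noindent\textbf{Related results.}
Heroes in classes defined by a forbidden oriented forest were studied in~\cite{ACN,AAC,CKMS,AK}. Here the underlying graph is restricted and the orientation is free.

The closest result to Theorem~\ref{thm:structure} is due to Abrishami, Bria\'nski, Davies, Du, Masa\v r\'ikov\'a, Rz\k a\.zewski and Walczak~\cite{Abr}: a hereditary class of finite asymptotic dimension that omits a complete graph and a Burling graph has bounded chromatic number. This is the case of Theorem~\ref{thm:structure} in which the clique number is bounded. Indeed, complete graphs are both complete multipartite and trivially perfect, and Ramsey's theorem then bounds the size of the monochromatic components.

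Our proof follows the general plan of~\cite{Abr} and of Chudnovsky, Scott and Seymour~\cite{long,strings}: reduce to balls of radius two, rule out long independent sequences of covers, and build a Burling graph from the remaining covers. Impressions also come from~\cite{long}, as does the idea of letting a vertex of one cover act as the apex of earlier ones. Those papers rely on a bound on the clique number, which we do not have. We replace their induction on cliques by an induction on trivially perfect graphs, and we reduce the radius by a probabilistic argument.

\section{Proofs}

Disjoint vertex sets $X,Y$ are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. We say that $X$ \emph{covers} $Y$ if every vertex of $Y$ has a neighbour in $X$. Open and closed neighbourhoods are denoted by $N(\cdot)$ and $N[\cdot]$.

\subsection{A few words on asymptotic dimension and Burling graphs}\label{sec:words}

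A class $\mc G$ has \emph{finite asymptotic dimension} if there are an integer $a$ and a function $f$ with the following property. For every $\rho\geq1$, each $G\in\mc G$ has a colouring with $a$ colours such that two vertices are at distance at most $f(\rho)$ in $G$ whenever they are linked by a monochromatic sequence of vertices with consecutive distances at most $\rho$. We call this a colouring \emph{at scale $\rho$}.

An \emph{impression of order $\rho$} of a graph $H$ in $G$ consists of a vertex $x_v$ for each $v\in V(H)$, and a path $P_{uv}$ of length at most $\rho$ from $x_u$ to $x_v$ for each edge $uv$ of $H$. The paths of any two disjoint edges must be disjoint and anticomplete.

\begin{lemma}\label{lem:impression}
Let $\mc G$ be hereditary and of finite asymptotic dimension. For every $\rho$ there is $n$ such that no graph in $\mc G$ has an impression of $K_{n,n}$ of order $\rho$.
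\end{lemma}

\begin{proof}
Put $\ell=f(2\rho)$. By Erd\H os's theorem there is a connected graph $F$ of girth more than $2\ell+7$ and chromatic number more than $2a$. Let $H$ be obtained by subdividing each edge of $F$ once. As $H$ is bipartite, it suffices to exclude impressions of $H$ of order $\rho$.

Suppose there is one, and let $G'\in\mc G$ be induced by the union of its paths. Colour $G'$ at scale $2\rho$, and give each $v\in V(F)$ the colour of $x_v$. If $u,v$ lie in one monochromatic component of $F$, then $G'$ has a path of length at most $\ell$ from $x_u$ to $x_v$. Paths of the impression meet or touch only if their edges have a common end, so $u$ and $v$ are at distance at most $\ell+3$ in $H$, hence also in $F$. Balls of this radius in $F$ induce trees. Thus each colour class of $F$ induces a forest, and $\chi(F)\leq2a$, a contradiction.
\end{proof}

We use the standard description of Burling's sequence~\cite{Paw}. Consider pairs $\B=(B,\mc P)$, where $B$ is a graph and $\mc P$ is a family of subsets of $V(B)$, called \emph{probes}. There are two operations.
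\begin{itemize}
\item To obtain $\B^*$, add for each $P\in\mc P$ a vertex $q_P$ with neighbourhood $P$. The probes are the sets $P$ and $\{q_P\}$, for $P\in\mc P$.
\item To obtain $\B\circ\B'$, take the disjoint union of $B$ and one copy of $\B'$ for each $P\in\mc P$. The probes are the sets $P\cup R$, where $P\in\mc P$ and $R$ is a probe of the copy belonging to $P$.
\end{itemize}
Let $\B_1$ have one vertex, which forms its only probe, and put $\B_{k+1}=\B_k\circ\B_k^*$. The graph $B_k$ of $\B_k$ is triangle-free and has chromatic number at least $k$.

We also need the following result. An \emph{anticomponent} is the complement of a component of the complement.

\begin{theorem}[Chudnovsky, Scott and Seymour~\cite{pairs}]\label{thm:pairs}
For all graphs $H$ and $J$ there is $p$ such that every graph containing neither $H$ nor $J$ has a vertex partition into at most $p$ sets, each of which is a single vertex, or is $F$-free for some component $F$ of $H$ or anticomponent $F$ of $J$.
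\end{theorem}

\subsection{Large sets}\label{sec:large}

Until the end of Section~\ref{sec:burling}, suppose that $\mc G$ is a counterexample to Theorem~\ref{thm:structure}, and write $\psi=\psi_t$. Put $d=\max(2,f(1))$, and let $n\geq2$ be given by Lemma~\ref{lem:impression} for $\rho=d$.

To avoid a hierarchy of constants, we pass to a limit. Choose $G_1,G_2,\ldots\in\mc G$ with $\psi(G_i)\to\infty$, and let $G$ be their ultraproduct along a non-principal ultrafilter. All vertex sets, maps and probability distributions on $G$ will be \emph{internal}: they are given by sequences of such objects in the $G_i$. Facts about finite graphs and finite probability spaces apply to them, by \L o\'s's theorem. The word ``finite'' keeps its ordinary meaning.

For a set $S\subseteq V(G)$, the value $\psi(S)=\psi(G[S])$ is a nonstandard integer. Call $S$ \emph{small} if $\psi(S)$ is finite, and \emph{large} otherwise. Then $V(G)$ is large, and we have the following facts.
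\begin{itemize}
\item Subsets and finite unions of small sets are small. Sets of independence number at most $t$ are small.
\item Every finite induced subgraph of $G$ is in $\mc G$. So $G$ contains none of $J_t,Q_h,B_k$, and has no impression of $K_{n,n}$ of order $d$.
\item For every large set $C$, some ball of radius $d$ in $G[C]$ is large.
\end{itemize}
For the last fact, colour $G[C]$ at scale $1$. Each monochromatic component lies in a ball of radius $d$, so $\psi(C)$ is at most $a$ times the largest value of $\psi$ on such a ball. All these facts are preserved if we replace $G$ by the subgraph induced by a large set.

\begin{lemma}\label{lem:neighbourhood}
There is a large set $C$ such that $N(v)\cap C$ is small for every $v\in C$.
\end{lemma}

\begin{proof}
Suppose not. We show by induction on $j$ that every large set contains $Q_j$, which is absurd for $j=h$. The case $j=0$ is clear. Assume the claim for $j$. By Theorem~\ref{thm:pairs} applied to $2Q_j$ and $J_t$, a $2Q_j$-free set is a finite union of sets that are $Q_j$-free or have independence number at most $t$. It is therefore small. Now every large set $C$ has a vertex $v$ with $N(v)\cap C$ large. A copy of $2Q_j$ in $N(v)\cap C$, together with $v$, forms $Q_{j+1}$.
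\end{proof}

Replace $G$ by $G[C]$. From now on, \emph{the closed neighbourhood of every finite set is small}.

For a finite graph $W$, a \emph{$W$-cover} is a triple $(U,X,D)$ of disjoint sets such that:
\begin{itemize}
\item $U$ induces a copy of $W$, and is complete to $X$ and anticomplete to $D$;
\item $D$ is large, and $X$ covers $D$.
\end{itemize}
The cover lies \emph{in} a set $C$ if $U\cup X\cup D\subseteq C$. Call $W$ \emph{ubiquitous} if there is a $W$-cover in every large set. We will prove that $K_1$ is ubiquitous, and that $2W$ and $W^+$ are ubiquitous whenever $W$ is. Then $Q_h$ is ubiquitous, although $G$ is $Q_h$-free. This contradiction will prove Theorem~\ref{thm:structure}.

\subsection{$K_1$ is ubiquitous}\label{sec:radius}

\begin{lemma}\label{lem:K1}
There is a $K_1$-cover in every large set.
\end{lemma}

\begin{proof}
Otherwise we may assume, for this proof, that $G$ has no $K_1$-cover. Then all balls of radius two are small. Put $\delta=1/(2n^4(d+1))$.

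\medskip
\noindent(1) \emph{For every probability distribution $\lambda$ on $V(G)$ and every positive real $\eta$, the set of vertices $z$ with $\lambda(N[z])\geq\eta$ is small.}
\smallskip

Vertices at pairwise distance at least three have disjoint closed neighbourhoods. So the set lies in the union of at most $1/\eta$ balls of radius two. This proves (1).

\medskip
\noindent(2) \emph{Let $L$ be large, let $X$ be small and disjoint from $L$, and let $b:L\to X$ map each vertex to a neighbour. There is a large $C\subseteq L$ such that, for every distribution $\lambda$ on $C$, the set $\{z\in C:\lambda(N(b(z)))\geq\delta\}$ is small.}
\smallskip

Since $X$ is small, we may shrink $X$ and $L$ so that every component $K$ of $G[X]$ has independence number at most $t$. Then $K$ is dominated by at most $t$ vertices, so $b^{-1}(K)$ is small. Also, $b^{-1}(N[v])$ is small for every vertex $v$.

By the K\H ov\'ari--S\'os--Tur\'an theorem, there is $m$ such that every graph with $m$ vertices and at least $\frac{\delta^2}2\binom m2$ edges has a $K_{n,n}$ subgraph. Put $\eta=\delta^2/(4m^2)$ and $M=\lceil4m^4/\delta^2\rceil$.

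Suppose that (2) fails. Using (1), we find large sets $L=L_0\supseteq L_1\supseteq\dots\supseteq L_m$ and a distribution $\lambda_j$ on $L_{j-1}$, for $1\leq j\leq m$, such that
\[
\lambda_j(N(b(z)))\geq\delta\quad\text{and}\quad\lambda_j(N[z])<\eta\qquad\text{for all }z\in L_j.
\]
Given any $m-2$ vertices, we can greedily choose $M$ vertices of $b(L_m)$ that are anticomplete to them and lie in distinct components of $G[X]$. Indeed, each choice only has to avoid the image of a small subset of $L_m$. Fix such a list of $M$ vertices for each $(m-2)$-tuple.

Choose $a_1,\dots,a_m$ independently, with $a_j$ distributed according to $\lambda_j$. Then, independently for each pair $p<q$, choose $b_{pq}$ uniformly from the list of $(a_j:j\neq p,q)$. Call the pair \emph{successful} if $b_{pq}$ is adjacent to both $a_p$ and $a_q$. The three random vertices $b_{pq},a_p,a_q$ are independent, so each pair is successful with probability at least $\delta^2$.

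For $i<j$ we have $a_j\in L_i$, so $a_i$ and $a_j$ are equal or adjacent with probability less than $\eta$. Two given vertices $b_{pq},b_{p'q'}$ lie in one component of $G[X]$ with probability at most $1/M$. The probability that any of these events occurs is at most $m^2\eta+m^4/M\leq\delta^2/2$. Hence there is an outcome in which none occurs and at least $\frac{\delta^2}2\binom m2$ pairs are successful. The paths $a_pb_{pq}a_q$ of the successful pairs then include an impression of $K_{n,n}$ of order two. This contradiction proves (2).

\medskip
We now construct large sets $V(G)=C_0\supseteq C_1\supseteq\dots\supseteq C_n$. Given $C_{i-1}$, take the centre $v_i$ of a large ball of radius $d$ in $G[C_{i-1}]$. Let $L$ be the first large distance layer around $v_i$ in this graph, and let $X$ be the preceding layer. For $z\in L$, fix a shortest path $P_i(z)$ from $v_i$ to $z$ in $G[C_{i-1}]$, and let $b_i(z)\in X$ be its penultimate vertex. Let $C_i\subseteq L$ be given by (2) for the map $b_i$.

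For $z,z'\in C_n$, write $z'\to z$ if, for some $i<j$, the path $P_j(z')$ meets $N[z]\cup N(b_i(z))$. In particular $z\to z$. For $i<j$, the path $P_j(z')$ lies in $C_i$. The only vertex of $P_i(z)$ in $C_i$ is $z$, and only $z$ and $b_i(z)$ can have neighbours there. So $P_i(z)$ and $P_j(z')$ are disjoint and anticomplete unless $z'\to z$.

It follows that every sequence $z_1,\dots,z_n$ in $C_n$ has $z_r\to z_s$ for some $r\neq s$. Otherwise the paths $P_i(z_s)$ would form an impression of $K_{n,n}$ of order $d$. By sampling $n$ times from a distribution $\pi$ on $C_n$, we see that two independent samples satisfy $z'\to z$ with probability at least $n^{-2}$. Thus, for every $\pi$, some $z'$ has $\pi(\{z:z'\to z\})\geq n^{-2}$. The minimax theorem now gives a distribution $\lambda$ on $C_n$ with
\[
\lambda(\{z':z'\to z\})\geq n^{-2}\qquad\text{for every }z\in C_n.
\]

Let $\lambda_j$ be the distribution of a uniformly random vertex of $P_j(z')$, where $z'$ is drawn from $\lambda$. It is supported on $C_i$ for every $i<j$. These paths have at most $d+1$ vertices, so for every $z\in C_n$ there are $i<j$ with
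\[
\lambda_j(N[z])+\lambda_j(N(b_i(z)))\geq\frac1{n^4(d+1)}=2\delta.
\]
By (1) and the choice of $C_i$, each pair $i<j$ accounts for only a small set of vertices $z$. Hence $C_n$ is small, a contradiction.
\end{proof}

\subsection{If $W$ is ubiquitous, so is $2W$}\label{sec:good}

Fix a ubiquitous graph $W$. In this subsection and the next, a \emph{cover} means a $W$-cover. The next lemma lets us nest covers so that the earlier ones are forced to attach to the later ones.

\begin{lemma}\label{lem:good}
For every large set $C_0$, there is a family of pairs $(Y,C)$ of disjoint subsets of $C_0$ with $C$ large, called \emph{good} pairs, such that:
\begin{enumerate}[(a)]
\item $(\emptyset,C)$ is good for some $C$;
\item if $(Y,C)$ is good and $C'\subseteq C$ is large, then $(Y,C')$ is good;
\item if $(Y,C)$ is good, then there is a cover $(U,X,D)$ in $C$ such that $(Y\cup X,D)$ is good and every vertex of $Y$ with a neighbour in $D$ is complete to $U$.
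\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{state} is a tuple $\sigma=(Y_1,\dots,Y_m;C)$ of subsets of $C_0$, with $m\geq0$ finite, such that $C$ is large and each $Y_i$ covers $C$. We call $C$ its \emph{base}. For states of the same length, $\sigma'\leq\sigma$ means inclusion in every entry.

A state $\sigma'=(Y'_1,\dots,Y'_m;D)$ \emph{follows} $\sigma$ \emph{through} a cover $(U,X,D)$ if this cover lies in $C$, $\sigma'\leq\sigma$, and each $Y'_i$ is anticomplete to some vertex of $U$. In that case we call $(Y'_1,\dots,Y'_m,X;D)$ an \emph{extension} of $\sigma$.

A family of states is \emph{persistent} if it is closed under replacing the base by a large subset, and each of its members is followed by one of its members. A state is \emph{rich} if it belongs to some persistent family. The rich states themselves form a persistent family. Since $W$ is ubiquitous, all states with $m=0$ are rich.

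\medskip
\noindent(1) \emph{Some rich state has no rich extension.}
\smallskip

Suppose otherwise. Starting from the state with $m=0$ and base $C_0$, construct rich states $(Y_{1,s},\dots,Y_{s,s};C_s)$ for $s=1,2,\dots$, each an extension of the previous one through a cover $(U_s,Y_{s,s},C_s)$. At step $s$, choose for every $u\in U_s$ and $i<s$ a neighbour $y_i(u)\in Y_{i,s-1}$ of $u$. Delete the closed neighbourhoods of these finitely many chosen vertices from $C_s$ before going on; the state remains rich.

Identify each $G[U_s]$ with $W$. For $i<j$, some vertex of $U_j$ is anticomplete to $Y_{i,j}$. By Ramsey's theorem, there is an infinite set $I$ of indices for which this can always be taken to be the same vertex of $W$. Let $x_i$ be its copy in $U_i$, and put $y_{is}=y_i(x_s)$ for $i<s$ in $I$.

The vertices $x_i$ are distinct and pairwise non-adjacent. The vertex $y_{is}$ is adjacent to $x_i$ and $x_s$, and to no other $x_j$:
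\begin{itemize}
\item if $j<i$, then $y_{is}\in C_j$, which is anticomplete to $x_j$;
\item if $i<j<s$, then $y_{is}\in Y_{i,j}$, which is anticomplete to $x_j$;
\item if $j>s$, then $x_j\in C_s$, which is anticomplete to $y_{is}$.
\end{itemize}
In particular all these vertices are distinct. View $y_{is}$ as the interval $[i,s]$. Disjoint intervals give non-adjacent vertices, because $y_{js'}\in C_s$ when $s<j$. For intervals with four distinct ends, we may assume by Ramsey's theorem that nested pairs are all adjacent or all non-adjacent, and likewise for crossing pairs.

If nested pairs are adjacent, then a family of intervals nested like a complete binary tree induces $Q_h$. If only crossing pairs are adjacent, then intervals with a common point induce every permutation graph, and $Q_h$ is one. If neither kind is adjacent, the paths $x_iy_{is}x_s$ include an impression of $K_{n,n}$ of order two. Each case is impossible, which proves (1).

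\medskip
Fix a rich state $\sigma_0$ with no rich extension. Call a cover \emph{admissible} for a state $\sigma$ if some rich state follows $\sigma$ through it. If $\sigma'\leq\sigma$, then every cover admissible for $\sigma'$ is admissible for $\sigma$.

Declare a pair $(Y,C)$ of disjoint subsets of $C_0$ to be good if there is a rich state $\sigma\leq\sigma_0$ with base $C$ such that:
\begin{quote}
$(\star)$ for every cover $(U,X,D)$ admissible for $\sigma$, only a small set of vertices of $D$ have a neighbour in $Y$ that is not complete to $U$.
\end{quote}
Properties (a) and (b) are immediate. For (c), let $\sigma$ witness that $(Y,C)$ is good. Some rich state $(Y_1,\dots,Y_m;D)$ follows $\sigma$ through a cover $(U,X,D)$. By $(\star)$, we may shrink $D$ so that every vertex of $Y$ with a neighbour in $D$ is complete to $U$.

Let $\mc S$ consist of all states
\[
(Y'_1,\dots,Y'_m,X';C')\leq(Y_1,\dots,Y_m,X;D)
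\]
for which $(Y'_1,\dots,Y'_m;C')$ is rich. This family is non-empty and closed under shrinking the base. Each member is an extension of $\sigma_0$, through $(U,X',C')$, and so is not rich. Hence $\mc S$ is not persistent, and some member $\tau=(Y'_1,\dots,Y'_m,X';C')$ is followed by no member of $\mc S$.

We claim that $\sigma'=(Y'_1,\dots,Y'_m;C')$ witnesses that $(Y\cup X',C')$ is good. Let a rich state $(Y''_1,\dots,Y''_m;D_1)$ follow $\sigma'$ through $(U_1,X_1,D_1)$. This cover is admissible for $\sigma$, so it satisfies $(\star)$ with respect to $Y$. Suppose that it fails $(\star)$ with respect to $X'$. As $U_1$ is finite, there is $u\in U_1$ such that $X'\setminus N(u)$ covers a large set $D_2\subseteq D_1$. Then
\[
(Y''_1,\dots,Y''_m,X'\setminus N(u);D_2)
\]
belongs to $\mc S$ and follows $\tau$ through $(U_1,X_1,D_2)$, a contradiction. This proves the claim, and the cover $(U,X',C')$ satisfies (c).
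\end{proof}

\begin{lemma}\label{lem:double}
If $W$ is ubiquitous, then so is $2W$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:good} to a large set $C_0$. By (a) and (c), there is a cover $(U,X,D)$ in $C_0$ with $(X,D)$ good. By (c) again, there is a cover $(U',X',D')$ in $D$ such that $X\cap N(D')$ is complete to $U'$. Then $(U\cup U',X\cap N(D'),D')$ is a $2W$-cover in $C_0$.
\end{proof}

\subsection{If $W$ is ubiquitous, so is $W^+$}\label{sec:burling}

\begin{lemma}\label{lem:join}
If $W$ is ubiquitous, then so is $W^+$.
\end{lemma}

\begin{proof}
Otherwise we may assume, for this proof, that $G$ has no $W^+$-cover. Let $U$ induce a copy of $W$ and let $q$ be complete to $U$. Denote by $Z(U,q)$ the set of vertices having a neighbour that is complete to $U\cup\{q\}$. This set is small, since otherwise deleting $N[U\cup\{q\}]$ from it would leave the large set of a $W^+$-cover.

Take good pairs from Lemma~\ref{lem:good} with $C_0=V(G)$. Call $\B=(B,\mc P)$ \emph{realisable} if, for every good pair $(Y,C)$, there are an induced copy of $B$ in $C$ and large sets $C_P\subseteq C$, for $P\in\mc P$, such that:
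\begin{quote}
if $y\in Y$ has a neighbour in $C_P$, then its neighbourhood in the copy of $B$ is exactly $P$, and it has no neighbour in $C_{P'}$ for any $P'\neq P$.
\end{quote}
We show that every $\B_j$ is realisable. Then $G$ contains $B_k$, a contradiction.

For $\B_1$, apply (c), and take one vertex of $U$ and the set $D$.

\medskip
\noindent(1) \emph{If $\B$ and $\B'$ are realisable, then so is $\B\circ\B'$.}
\smallskip

Realise $\B$ for $(Y,C)$, and treat its probes one at a time. For a probe $P$, delete from $C_P$ the closed neighbourhoods of all copies chosen so far. What remains forms a good pair with $Y$, so we can realise $\B'$ in it. The copies are pairwise disjoint and anticomplete. To the probe $P\cup R$, assign the subset of $C_P$ obtained for $R$. A vertex of $Y$ with a neighbour in this subset has neighbourhood $P$ in $B$ and $R$ in the copy for $P$. It has no neighbour in the other subsets obtained in $C_P$, and none in $C_{P'}$ for $P'\neq P$. This proves (1).

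\medskip
\noindent(2) \emph{If $\B$ is realisable, then so is $\B^*$.}
\smallskip

Let $P_1,\dots,P_p$ be the probes of $\B$, and let $(Y,C)$ be good. We build good pairs $(Y_i,C_i)$ for $0\leq i\leq p$, starting with $(Y_0,C_0)=(Y,C)$ and keeping $Y\subseteq Y_i$.

Given $(Y_{i-1},C_{i-1})$, put
\[
E_i(u)=\{z\in C_{i-1}:N(z)\cap Y\subseteq N(u)\}\qquad(u\in C_{i-1}).
\]
By (b) and (c), every large subset of $C_{i-1}$ has a vertex $u$ with $E_i(u)$ large. Let $A_c=\{u\in C_{i-1}:\psi(E_i(u))\geq c\}$. For finite $c$ the set $C_{i-1}\setminus A_c$ is therefore small, and so $\psi(A_c)\geq c$. This inequality is an internal condition on $c$, so by overspill it also holds for some infinite $c$. For that value, $A_c$ is large and $E_i(u)$ is large for every $u\in A_c$.

Apply (c) to $(Y_{i-1},A_c)$ to obtain a cover $(U_i,X_i,C_i)$ in $A_c$, and put $Y_i=Y_{i-1}\cup X_i$. Then $(Y_i,C_i)$ is good, $E_i(u)$ is large for all $u\in X_i$, and
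\begin{equation}\label{eq:attach}
\text{every vertex of $Y_{i-1}$ with a neighbour in $C_i$ is complete to $U_i$.}\tag{$\dagger$}
\end{equation}

Now realise $\B$ for $(Y_p,C_p)$, obtaining a copy of $B$ and large sets $D_1,\dots,D_p$ for its probes. For $i=p,p-1,\dots,1$ in turn, choose $q_i\in X_i$ with a neighbour in
\[
D_i\setminus\bigcup_{j>i}Z(U_j,q_j).
\]
This is possible because $X_i$ covers $D_i$. Since $q_i\in Y_p$, its neighbourhood in the copy of $B$ is $P_i$. For $j>i$, the vertex $q_i$ is complete to $U_j$ by \eqref{eq:attach}. It has a neighbour outside $Z(U_j,q_j)$, so it is not adjacent to $q_j$. Thus $B$ and $q_1,\dots,q_p$ induce the graph of $\B^*$.

Let $Z=\bigcup_j Z(U_j,q_j)$. Assign the large set $D'_i=D_i\setminus Z$ to the probe $P_i$, and the large set $E'_i=E_i(q_i)\setminus Z$ to the probe $\{q_i\}$. We use two observations about a vertex $y\in Y$.
\begin{itemize}
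\item If $y$ has a neighbour in $E'_j$, then $y$ is adjacent to $q_j$, by the definition of $E_j(q_j)$.
\item If $y$ has a neighbour in $C_j\setminus Z$, then $y$ is complete to $U_j$ by \eqref{eq:attach}, and hence is not adjacent to $q_j$.
\end{itemize}

Suppose first that $y$ has a neighbour in $D'_i\subseteq C_p\setminus Z$. Then it is adjacent to no $q_j$, and so has no neighbour in any $E'_j$. By the realisation of $\B$, its neighbourhood in $B$ is $P_i$, and it has no neighbour in $D'_j$ for $j\neq i$.

Suppose next that $y$ has a neighbour in $E'_i\subseteq C_{i-1}\setminus Z$. Then it is adjacent to $q_i$. For $j<i$ it is not adjacent to $q_j$, and so has no neighbour in $E'_j$. Moreover, $y$ is not complete to $U_i$, since it is adjacent to $q_i$ and has a neighbour outside $Z$. By \eqref{eq:attach}, it has no neighbour in $C_i$. The set $C_i$ includes the copy of $B$, all the sets $D'_j$, and both $q_j$ and $E'_j$ for $j>i$. So the required condition holds in both cases. This proves (2).

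\medskip
By (1) and (2), every $\B_j$ is realisable, which completes the proof.
\end{proof}

Lemmas~\ref{lem:K1}, \ref{lem:double} and~\ref{lem:join} show that $Q_h$ is ubiquitous. As $G$ is $Q_h$-free, Theorem~\ref{thm:structure} is proved.

\subsection{Constructions}\label{sec:constructions}

Two of the three families are dealt with by known results.

\begin{theorem}[\cite{AAC}; see also {\cite[Theorem 7.1.1]{Aub}}]\label{thm:multipartite}
$\Delta(1,2,2)$ is not a hero in orientations of complete multipartite graphs.
\end{theorem}

\begin{lemma}\label{lem:burling}
Orientations of Burling graphs have unbounded dichromatic number.
\end{lemma}

\begin{proof}
Walczak~\cite{Wal} proved that the fractional chromatic number of $B_k$ tends to infinity with $k$. Mohar and Wu~\cite{MW} proved that, for every $c$, each graph of sufficiently large fractional chromatic number has an orientation of dichromatic number at least $c$.
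\end{proof}

For the third family we adapt the first construction of~\cite{AAS}.

\begin{lemma}\label{lem:TP}
$\vec C_3\Ra\vec C_3$ is not a hero in orientations of trivially perfect graphs.
\end{lemma}

\begin{proof}
Let $F_1$ be a single vertex. To build $F_{r+1}$, take a transitive tournament $T$ with arcs $v_iv_j$ for $1\leq i<j\leq r+1$, and disjoint copies $F^1,\dots,F^{r+1}$ of $F_r$. For each $j$, add all arcs from $v_j$ to $F^j$ and all arcs from $F^j$ to $T\setminus v_j$. The vertices of $T$ are universal, so the underlying graph is trivially perfect by induction.

We claim that $\dic(F_r)\geq r$ for all $r$. Suppose that this holds for $r$, but that $F_{r+1}$ has a partition into $r$ acyclic colour classes. Some $v_i,v_j$ with $i<j$ have the same colour, and this colour also appears on a vertex $w$ of $F^j$. Then $v_i\to v_j\to w\to v_i$ is monochromatic, a contradiction.

Finally, suppose that $F_r$ is $(\vec C_3\Ra\vec C_3)$-free but $F_{r+1}$ is not. A copy of this tournament lies in $T\cup F^j$ for some $j$, but not in $F^j$. Each directed triangle of $T\cup F^j$ lies in $F^j$ or has the form $v_iv_jw$ with $i<j$ and $w\in F^j$. The two triangles of the copy are disjoint, so there is one of each kind. There are then arcs between them in both directions, a contradiction.
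\end{proof}

\subsection{Back to heroes}\label{sec:end}

\begin{theorem}[Harutyunyan, Le, Newman and Thomass\'e~\cite{HLNT}]\label{thm:dense}
For every $t$, each hero in tournaments is a hero in the class of digraphs of independence number at most $t$, and this class has the local to global property.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:heroes}, $H=\vec C_3\Ra\Delta(1,2,2)$ is a hero in tournaments, so (i) implies (ii).

The tournament $H$ contains $\Delta(1,2,2)$ and $\vec C_3\Ra\vec C_3$, and no orientation of a triangle-free graph contains $H$. Hence (ii) implies (iii), by Theorem~\ref{thm:multipartite} and Lemmas~\ref{lem:burling} and~\ref{lem:TP}.

If (iii) holds, then $\mc G$ omits some $J_t$, $Q_h$ and $B_k$, because it is hereditary. Theorem~\ref{thm:structure} gives (iv).

Finally, assume (iv), and let $D$ be an orientation of a graph in $\mc G$. Then $\dic(D)$ is at most $c$ times the largest dichromatic number of a monochromatic component. If $D$ excludes a given hero in tournaments, the latter is bounded by Theorem~\ref{thm:dense}. This proves (i).
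\end{proof}

The last paragraph also proves Corollary~\ref{cor:local}, using the second assertion of Theorem~\ref{thm:dense}.

\begin{proof}[Proof of Corollary~\ref{cor:perfect}]
If such a function exists, then (i) holds, and so does (iii). Conversely, suppose that $\mc G$ omits a complete multipartite graph and a trivially perfect graph. It also omits $B_3$, which is not perfect, so (iv) holds. By Lov\'asz's perfect graph theorem, each monochromatic component can be partitioned into at most $t$ cliques. Thus every graph in $\mc G$ has a partition into $ct$ sets, each inducing a disjoint union of complete graphs. The dichromatic number of an orientation is then at most $ct$ times the largest dichromatic number of a subtournament.
\end{proof}

\section{Further works}

The proof of Theorem~\ref{thm:structure} gives no explicit bound. It would be interesting to know how $\psi_t$ can grow with $h$ and $k$, for instance in string graphs.

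Asymptotic dimension was used in two ways only: to find a large ball of bounded radius, and to exclude an impression. Without it there are further obstructions, such as line graphs of bipartite graphs~\cite{AK}. Are these the only additional obstruction among hereditary classes of perfect graphs?

Finally, Corollary~\ref{cor:local} gives a sufficient condition for the local to global property. We have not determined which other hereditary classes of finite asymptotic dimension have this property for their orientations.

\end{document}
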